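# Roots and dominations of solvmanifolds in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boileau, Boyer and Wang bounded the roots of the torsion polynomials of the 3-manifolds dominated by a given one, and deduced that a closed 3-manifold dominates only finitely many Sol manifolds. We prove a root bound in several variables for infra-solvmanifolds of any dimension, and determine exactly when a closed manifold dominates infinitely many of them. We also show that the dominated infra-solvmanifolds are virtually modelled on finitely many Lie groups, and that only finitely many occur for each mapping degree. Finiteness up to commensurability fails in dimension six.

## 1. Introduction

Manifolds are smooth, closed, connected and oriented. We say that $M$ *dominates* $N$ if there is a map $M\to N$ of nonzero degree.

### Previous results

Boileau, Boyer and Wang [BBW] proved that a 3-manifold $M$ determines a constant $c_M$ with the following property. If $M$ dominates $N$, the nonzero roots of the torsion polynomials of the infinite cyclic covers of $N$ have modulus in $[1/c_M,c_M]$. They deduced that $M$ dominates only finitely many Sol manifolds. In contrast, if $M$ dominates one Nil manifold, it dominates infinitely many.

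Dimension three is now well understood. After work including [WZ] and [BRW], Liu [L] proved that a 3-manifold dominates only finitely many irreducible non-geometric 3-manifolds. He also proved that it maps with a given nonzero degree to only finitely many 3-manifolds.

In dimension four, Neofytidis [Ne] and Hillman [Hi] studied dominations whose domain is geometric or a bundle. For an arbitrary domain of dimension at least four, I know of two finiteness results for solvable targets. One is Bieberbach's theorem on flat manifolds. The other is the direct extension of [BBW] to torus bundles over the circle with diagonalizable monodromy.

### New results

An *infra-solvmanifold* is a compact quotient of a simply connected solvable Lie group by a freely acting group of affine transformations whose linear parts are relatively compact. These manifolds are aspherical, and their fundamental groups are the torsion-free virtually polycyclic groups [Ba].

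Such a group $\Gamma$ has an algebraic hull (§2). We call $\Gamma$, or the manifold, *of Sol type* if the unipotent radical of the hull is abelian. Equivalently, $\Gamma$ has a finite-index subgroup $\mathbb Z^k\rtimes\mathbb Z^l$ whose action is diagonalizable over $\mathbb C$. In dimension three these are the flat and Sol manifolds.

Put $H_N=H_1(N;\mathbb Z)/\text{torsion}$ and
$$\mathcal R(N)=\{\chi\in\operatorname{Hom}(H_N,\mathbb C^*) : H_*(N;\mathbb C_\chi)\neq0\}.$$
This is the set of roots in several variables. If $t_0\ne0$ is a root of the torsion polynomial of $\psi:\pi_1N\to\mathbb Z$, then $t_0^\psi\in\mathcal R(N)$.

**Theorem A.** *Let $M$ be a manifold of any dimension $n$. Let $\mathcal D(M)$ be the set of diffeomorphism classes of infra-solvmanifolds dominated by $M$.*

1. *There is $c_M$ such that, for each $N\in\mathcal D(M)$, the group $H_N$ has a basis $y_1,\dots,y_b$ with $1/c_M\le|\chi(y_i)|\le c_M$ for all $i$ and all $\chi\in\mathcal R(N)$.*
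2. *Only finitely many members of $\mathcal D(M)$ are of Sol type. The set $\mathcal D(M)$ is infinite if and only if it has a member that is not of Sol type.*
3. *There are finitely many simply connected solvable Lie groups such that every $N\in\mathcal D(M)$ has a cover, of degree bounded in terms of $M$, that is the quotient of one of them by a lattice.*
4. *For each $d\neq0$, only finitely many $N\in\mathcal D(M)$ admit a map $M\to N$ of degree $d$.*

Part 2 is the optimal extension of the Sol theorem of [BBW] to solvable targets. Part 4 extends Liu's fixed-degree theorem to all dimensions for these targets. Part 3 gives finiteness of the fundamental groups up to quasi-isometry. The next result shows that this cannot be improved to commensurability.

**Theorem B.** *Some 6-manifold dominates infinitely many nilmanifolds with pairwise non-commensurable fundamental groups.*

The novelty is in dimensions at least four. Part 1, unlike the one-variable bound of [BBW], concerns only solvable targets, and our constants are not effective.

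Infinite cyclic covers do not suffice to prove Theorem A. For a totally real field $k$ of degree at least three, consider the Sol type group $\mathcal O_k\rtimes\mathcal O_k^{\times,+}$, formed with the totally positive units. None of its eigencharacters factors through $\mathbb Z$, so its one-variable torsion polynomials have no nonzero root other than $1$.

Instead we put the targets in an algebraic family. Poincaré duality restricts how this family can vary (§3). Integrality then forces the eigenvalues to be constant (§4), and the Lie brackets to lie in a single orbit (§5).

Several ideas are borrowed. The duality argument is a version of Wall's splitting, used in [BBW]. Differentiating developing maps is standard in volume rigidity [DLSW]. The algebra of twisted forms appears in [K], and the centre of mass follows [BK]. Section 4 is in the spirit of Runge's method, and Lemma 2 is a uniform version of the semisimple splitting [S, Ch. 7].

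## 2. Polycyclic groups

Throughout, $\Gamma$ is torsion-free and virtually polycyclic, of Hirsch length $n$. We quote the following results.

**(H)** [Ba, Appendix] The group $\Gamma$ is Zariski dense in a linear algebraic $\mathbb Q$-group $H$, its *hull*, with $\Gamma\subset H(\mathbb Q)$. The unipotent radical $U$ has dimension $n$ and contains its centralizer. These properties characterize $H$, and isomorphisms of groups extend to $\mathbb Q$-isomorphisms of hulls. The subgroup $\Gamma\cap H(\mathbb Z)$ has finite index in $\Gamma$. Hence $\Gamma$ preserves a lattice in $\mathfrak u(\mathbb Q)$, where $\mathfrak u=\operatorname{Lie}U$.

**(R)** [Ba, Corollaries 1.5 and 1.6] The group $\Gamma$ is the fundamental group of a possibly non-orientable infra-solvmanifold, which is unique up to diffeomorphism.

**(F)** Up to isomorphism, only finitely many groups contain a given polycyclic group with a given finite index. Indeed, we may pass to the normal core $\Delta$. The group $\operatorname{Out}\Delta$ is arithmetic [BG, Theorem 1.1], so it has finitely many conjugacy classes of finite subgroups. Also $H^2(Q;Z(\Delta))$ is finite for finite $Q$.

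**(BS)** [Bo, BS; see also S, Ch. 9] Let a $\mathbb Q$-subgroup $G\subset GL_n$ act linearly over $\mathbb Q$.

- The real points of a $G(\mathbb C)$-orbit form finitely many $G(\mathbb R)$-orbits.
- A set of rational vectors that are $G(\mathbb Z_p)$-equivalent for every prime $p$ meets finitely many $G(\mathbb Z)$-orbits. By restriction of scalars, the same holds over number fields.
- For a finite Galois extension $k/\mathbb Q$, the set $H^1(\operatorname{Gal}(k/\mathbb Q),G(\mathcal O_k))$ is finite.

We identify a unipotent group with its Lie algebra and write $*$ for the Baker–Campbell–Hausdorff product. Let $\beta=\beta(n)$ be a common denominator of its coefficients up to degree $n$. For a nilpotent bracket $\mu$, the resulting group is denoted $U_\mu$.

### Neat groups

Call $\Gamma$ *neat* if $H$ is connected, the image $S$ of $\Gamma$ in the torus $H/U$ is torsion-free, and $\Gamma$ acts on $\mathfrak u$ with determinant $1$.

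**Lemma 1.** *Every $\Gamma$ has a neat subgroup of index at most $3^{n^2}$.*

*Proof.* Let $L\subset\mathfrak u(\mathbb Q)$ be an invariant lattice, and let $\Gamma'$ be the kernel of the action on $L/3L$. For $\gamma\in\Gamma'$, the eigenvalues of $\operatorname{Ad}\gamma$ are algebraic units congruent to $1$ modulo $3$. They therefore generate a torsion-free group.

It follows that $\operatorname{Ad}\gamma$ has determinant $1$, generates a Zariski connected group, and is unipotent if some positive power is. The kernel of $\operatorname{Ad}:H\to GL(\mathfrak u)$ is the centre of $U$, which is connected. So the hull of $\Gamma'$ is $H^\circ$, and $\Gamma'$ is neat. ∎

Let $\Gamma$ be neat. Write $H=U\rtimes T$ with $T$ a $\mathbb Q$-torus, so that $S\cong\mathbb Z^m$ lies in $T$. Let $F=\Gamma\cap U$, and let $\mathfrak f$ be its Zariski closure, of dimension $n-m$.

Since $\Gamma/F$ is abelian, $H/\mathfrak f=(\mathfrak u/\mathfrak f)\times T$ is abelian. By density, projection identifies $S\otimes\mathbb Q$ with $(\mathfrak u/\mathfrak f)(\mathbb Q)$. We obtain a surjective linear map
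$$\lambda:\mathfrak u(\mathbb Q)\to S\otimes\mathbb Q,\qquad \lambda(x)=s\quad\text{for }(x,s)\in\Gamma. \tag{1}$$
It is $T$-invariant, kills brackets, and has kernel $\mathfrak f$.

The action $(x,s)\cdot y=x*sy$ of $\Gamma$ on $U(\mathbb R)$ is free, proper and cocompact. Indeed, it covers the translation action of $S$ on $S\otimes\mathbb R$, and $F$ acts as a lattice on the fibres. The action preserves Lebesgue measure, and $\Gamma\backslash U(\mathbb R)$ is a $K(\Gamma,1)$.

An eigenbasis of $\mathfrak u(\mathbb C)$ embeds $S$ in $(\mathbb C^*)^n$. The image $E(\Gamma)$ is the *eigenvalue group*. It is well defined up to permuting coordinates, and its elements have integral characteristic polynomials.

### Standard groups

Now let $\lambda:\mathbb Z^n\to\mathbb Z^m$ denote projection to the first $m$ coordinates. A *standard pair* $(\sigma,\mu)$ consists of:

- an injective homomorphism $\sigma:\mathbb Z^m\to SL_n(\mathbb Z)$ whose image is diagonalizable over $\mathbb C$ and preserves $\lambda$;
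- a $\sigma$-invariant nilpotent Lie bracket $\mu$ on $\mathbb Z^n$, with values in $\beta\mathbb Z^n\cap\ker\lambda$.

It defines a group and an aspherical manifold:
$$\Delta(\sigma,\mu)=\{(x,\sigma(\lambda x)):x\in\mathbb Z^n\}\subset U_\mu\rtimes\sigma(\mathbb Z^m),\qquad X(\sigma,\mu)=\Delta(\sigma,\mu)\backslash\mathbb R^n.$$
The manifold $X(\sigma,\mu)$ has volume $1$. To see this, take an integral basis adapted to $\ker\lambda$ and the lower central series. Solving one coordinate at a time shows that the half-open unit cube is a fundamental domain.

**Lemma 2.** *Fix $E\subset(\mathbb C^*)^n$. There are a constant $c_E$ and a finite set $\Sigma_E$ such that every neat $\Gamma$ with $E(\Gamma)=E$ has a subgroup of index at most $c_E$ isomorphic to some $\Delta(\sigma,\mu)$, with $\sigma\in\Sigma_E$ and $(\mathbb Q^n,\mu)\cong\mathfrak u(\mathbb Q)$.*

*Proof.* "Bounded" means bounded in terms of $n$ and $E$. The letter $c$ denotes a bounded positive integer, replaced by a multiple when necessary.

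For a finitely generated subgroup $\Theta\subset U(\mathbb Q)$, let $\langle\Theta\rangle$ be its additive span. It is finitely generated, and
$$c\langle\Theta\rangle\subset\Theta,\qquad c[\langle\Theta\rangle,\langle\Theta\rangle]\subset\langle\Theta\rangle. \tag{2}$$
For a single group this is standard [S, Ch. 6]. The constant is uniform because $\Theta$ is a quotient of the free nilpotent group of rank and class $n$.

*Step 1: choosing the torus.* Since $S$ is dense in a connected torus, there is $s_0\in S$ that separates the distinct characters among $1$ and the weights on $\mathfrak u$. Choose it in terms of $E$ only. Lift it to $\gamma_0\in\Gamma$, and choose $T$ to contain the semisimple part of $\gamma_0$.

Write $\mathfrak u=\mathfrak u_0\oplus\mathfrak u_1$, where $\mathfrak u_0=\mathfrak u^T$ and $\mathfrak u_1$ is the sum of the other weight spaces. Then $\gamma_0$ lies in the centralizer $C=\mathfrak u_0\times T$ of $s_0$. This is a connected nilpotent group of class at most $n$.

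Let $R\subset\operatorname{End}\mathfrak u$ be the ring generated by $S$ and the projection onto $\mathfrak u_0$. It is finitely generated additively. By interpolation and the Jordan decomposition, its additive generators are rational polynomials in $\operatorname{Ad}\gamma_0$ with coefficients depending only on $E$. Therefore
$$cR\langle F\rangle\subset\langle F\rangle. \tag{3}$$

*Step 2: the image $S'$ of $\Gamma\cap C$ has bounded index in $S$.* Let $\mathfrak f=\mathfrak f^1\supset\mathfrak f^2\supset\cdots$ be the lower central series, and put $\Gamma^i=\Gamma\cap\mathfrak f^iC$. Then $\Gamma^1=\Gamma$ and $\Gamma^{n+1}=\Gamma\cap C$.

Let $W$ be the sum of the nontrivial weight spaces in $\mathfrak f^i/\mathfrak f^{i+1}$. Then $\mathfrak f^iC/\mathfrak f^{i+1}=W\rtimes\bar C$, where $\bar C$ is the image of $C$. The image $\bar\Gamma^i$ of $\Gamma^i$ meets $W$ in a lattice $A$, whose elements come from $F\cap\mathfrak f^i$.

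Let $(a,h)\in\bar\Gamma^i$, and let $(0,h_0)$ be the image of $\gamma_0$. Then $h$ preserves $A$, and
$$[(0,h_0),(a,h)]=((h_0-h')a,\,h'),\qquad h'=[h_0,h].$$
Triangularize the action of $\bar C$. Since $h'$ is unipotent, the endomorphism $h_0-h'$ of $A$ has determinant $\delta=\det((s_0-1)|_W)$. This is a bounded nonzero integer.

After $n$ commutators with $(0,h_0)$ we land in $A$. Hence $a\in\delta^{-n}A$. So $\bar\Gamma^i$ acts affinely on $\delta^{-n}A/A$, a set of bounded size. An element of $\Gamma^i$ that fixes $0$ lies in $(F\cap\mathfrak f^i)\Gamma^{i+1}$. Thus the image of $\Gamma^{i+1}$ in $S$ has bounded index in the image of $\Gamma^i$. This proves Step 2.

*Step 3: the lattice.* Let $\Theta$ be the projection of $\Gamma\cap C$ to $\mathfrak u_0$. By (1), $\lambda(\Theta)=S'$ and $\Theta\cap\mathfrak f=F\cap\mathfrak u_0$. So $\Theta$ spans $\mathfrak u_0$. Set
$$L_0=\langle\Theta\rangle,\qquad L_1=\bigcap_{s\in S}s(\langle F\rangle\cap\mathfrak u_1),\qquad L=L_0\oplus L_1.$$
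Since $\mathfrak u_1\subset\mathfrak f$, statements (2) and (3) show that $L$ is a full lattice and
$$c\langle F\rangle\subset L,\qquad c(L\cap\mathfrak f)\subset F,\qquad cL_0\subset\Theta.$$

The lattice $L_1$ is invariant under $S$ and $\Gamma\cap C$, hence under $\operatorname{Ad}\Theta$. Taking logarithms gives $c[L_0,L_1]\subset L_1$. The brackets $[L_0,L_0]$ and $[L_1,L_1]$ are controlled by (2). So we may assume $c[L,L]\subset L$.

Put $L'=\beta cL$. Then $[L',L']\subset\beta L'$, and $\Delta=\{(x,\lambda x):x\in L'\}$ is a subgroup of $U\rtimes S$. If $x\in L'$ has $\mathfrak u_0$-component $x_0$, then
$$(x,\lambda x)=(x*(-x_0),1)\,(x_0,\lambda x_0)\in F\cdot(\Gamma\cap C).$$
Thus $\Delta\subset\Gamma$. Its image $S''$ in $S$ has bounded index. Also $\Delta\cap F$ contains all $\beta c^2$-th powers in the poly-$\mathbb Z$ group $F$, so it has bounded index in $F$. Hence $[\Gamma:\Delta]$ is bounded.

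There are finitely many possibilities for $S''\subset E$. For each, the rational representation on $\mathfrak u_1$ is semisimple and determined by its character. The Jordan–Zassenhaus theorem leaves finitely many isomorphism types for the $S''$-module $\beta cL_1$. On $\beta cL_0$ the action is trivial, and $\lambda$ is a split surjection onto $S''$. In a suitable basis of $L'$, therefore, $\Delta=\Delta(\sigma,\mu)$ with $\sigma$ in a fixed finite set. ∎

If $\mathfrak u$ is abelian, this subgroup is $\beta cL_1\rtimes\beta cL_0$. Conversely, if $\mathbb Z^l$ acts diagonalizably on $\mathbb Z^k$ with Zariski closure $T$, then $\mathbb Z^k\rtimes\mathbb Z^l$ has hull $\mathbb G_a^{k+l}\rtimes T$. So the two descriptions of Sol type agree.

## 3. Deforming representations of nonzero volume

Fix an $n$-manifold $M$ and put $\pi=\pi_1M$. Let $V=\mathbb C^n$, with coordinates $e^1,\dots,e^n$. Let $T$ be an algebraic group of diagonal matrices of determinant $1$, with diagonal characters $w_1,\dots,w_n$.

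Let $Y$ be the set of pairs $z=(\mu,\rho)$ in which $\mu=[\cdot,\cdot]$ is a $T$-invariant nilpotent Lie bracket on $V$ and
$$\rho=(v,\chi):\pi\to U_\mu\rtimes T$$
is a homomorphism. This is an affine algebraic set. Its coordinates are the structure constants $\mu^k_{ab}$ and the values of $\rho$ on finitely many generators.

### Volume

Choose a smooth compactly supported real function $\phi$ on $\widetilde M$ whose translates $\phi_\gamma(x)=\phi(\gamma^{-1}x)$ sum to $1$. For $\xi\in\operatorname{Hom}(\pi,\mathbb C)$, put $h_\xi=\sum_\gamma\phi_\gamma\,\xi(\gamma)$. Then $\gamma^*h_\xi=h_\xi+\xi(\gamma)$.

For $z\in Y$, let $D_z(x)$ be the solution $y\in V$ of
$$\sum_\gamma\phi_\gamma(x)\,\big((-y)*v(\gamma)\big)=0. \tag{4}$$
This equation has the form $y=\Psi(y)$, where $y$ occurs in $\Psi$ only inside brackets. By nilpotence it has a unique solution, namely the $n$-th iterate $\Psi^n(0)$. Thus $D_z:\widetilde M\to U_\mu$ is smooth and depends polynomially on $z$. By uniqueness,
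$$D_z(\gamma x)=v(\gamma)*\chi(\gamma)D_z(x).$$

Let $\theta=(\theta^1,\dots,\theta^n)$ be the pullback by $D_z$ of the left Maurer–Cartan form. It too is polynomial in $z$, and
$$\gamma^*\theta=\chi(\gamma)\theta,\qquad d\theta^k=-\tfrac12\sum_{a,b}\mu^k_{ab}\,\theta^a\wedge\theta^b. \tag{5}$$
Since $\det\chi=1$, we obtain a regular function on $Y$:
$$\operatorname{vol}(z)=\int_M\theta^1\wedge\dots\wedge\theta^n.$$
Put $Y^\circ=\{\operatorname{vol}\neq0\}$.

Suppose that $\rho$ is induced by a map $f:M\to\Gamma\backslash U(\mathbb R)$, with $\Gamma$ neat or standard. Then $D_z$ descends to a map homotopic to $f$. Therefore
$$\operatorname{vol}(z)=\deg f\cdot\int_{\Gamma\backslash U(\mathbb R)}de^1\wedge\dots\wedge de^n. \tag{6}$$
In particular, $z\in Y^\circ$ if $\deg f\neq0$.

### The duality retraction

Fix $z\in Y^\circ$. For a character $w$ of $T$, let $\mathcal A_w$ consist of the complex forms $\omega$ on $\widetilde M$ with $\gamma^*\omega=w(\chi(\gamma))\omega$. The formal direct sum $\mathcal A=\bigoplus_w\mathcal A_w$ is a differential graded algebra. Let $\int$ be integration over $M$ on the component of degree $n$ and trivial weight, and zero on the other components.

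Give the Chevalley–Eilenberg algebra $\Lambda V^*$ of $\mu$ the grading in which $e^a$ has weight $w_a$. By (5), $e^a\mapsto\theta^a$ defines a weight-preserving morphism of differential algebras $\Phi:\Lambda V^*\to\mathcal A$.

Let $\varepsilon$ be the coefficient of $e^1\wedge\dots\wedge e^n$. The pairing $\varepsilon(\kappa\wedge\kappa')$ on $\Lambda V^*$ is perfect. So we can define $P:\mathcal A\to\Lambda V^*$ by
$$\varepsilon(P\omega\wedge\kappa)=\frac1{\operatorname{vol}(z)}\int\omega\wedge\Phi\kappa\qquad\text{for all }\kappa\in\Lambda V^*.$$
The map $P$ preserves degrees and weights, and
$$P\Phi=\mathrm{id},\qquad P(\omega\wedge\Phi\kappa)=P\omega\wedge\kappa,\qquad Pd=dP. \tag{7}$$
The first two identities follow from the definition. The third follows from Stokes' theorem and from $\varepsilon d=0$, which holds because nilpotent Lie algebras are unimodular.

For $\xi\in\operatorname{Hom}(\pi,\mathbb C)$, put $p_z(\xi)=P(dh_\xi)$. This is a $T$-invariant functional on $V$. It is linear in $\xi$ and regular in $z\in Y^\circ$.

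Call $\ell\in V^*$ *admissible* if it is $T$-invariant and kills brackets. Then $\ell\circ v$ is a homomorphism. Applying $\ell$ to (4) gives $\ell\circ D_z=h_{\ell\circ v}$. Hence
$$\ell(\theta)=dh_{\ell\circ v},\qquad p_z(\ell\circ v)=\ell. \tag{8}$$

**Proposition 3.** *Let $z(t)$ be a holomorphic disc in $Y^\circ$, and let a dot denote $d/dt$. Define $\xi_a\in\operatorname{Hom}(\pi,\mathbb C)$ by $\xi_a(\gamma)=\frac d{dt}\log w_a(\chi_t(\gamma))$. Then:*

1. *$p_{z(t)}(\xi_a)=0$ for all $a$.*
2. *There is a holomorphic family $B(t)\in\operatorname{End}V$, commuting with $T$, such that*
$$\dot\mu(x,y)=B[x,y]-[Bx,y]-[x,By].$$
3. *If $\ell$ is admissible for all $t$, this family satisfies $\ell\circ B=p_{z(t)}(\ell\circ\dot v)$.*

*Proof.* Write $h_a=h_{\xi_a}$. Differentiating the first equation of (5) shows that
$$\eta^a=\dot\theta^a-h_a\theta^a$$
lies in $\mathcal A_{w_a}$. If $\mu^k_{ab}\neq0$, then $w_k=w_aw_b$, and so $h_k=h_a+h_b$. When we differentiate the second equation of (5), the terms with an undifferentiated $h$ therefore cancel. What remains is
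$$d\eta^k+dh_k\wedge\theta^k=-\tfrac12\sum_{a,b}\dot\mu^k_{ab}\,\theta^a\wedge\theta^b-\sum_{a,b}\mu^k_{ab}\,\eta^a\wedge\theta^b. \tag{9}$$

Let $B$ be the endomorphism whose $k$-th coordinate is $P\eta^k$. It commutes with $T$ and is holomorphic in $t$. For $x\in V$, let $\alpha(x)$ be the diagonal matrix with entries $p_z(\xi_k)(x)$. Apply $P$ to (9), use (7), and evaluate on $(x,y)$. This gives
$$\dot\mu(x,y)=B[x,y]-[Bx,y]-[x,By]-\alpha(x)y+\alpha(y)x. \tag{10}$$

We show that $\alpha=0$. Its entries are $T$-invariant functionals, so $\alpha(y)=0$ for $y$ in a weight space $V_w$ with $w\neq1$.

Now fix $x\in V^T$ and $w\ne1$. Regard (10) as an identity between operators in $y\in V_w$, and take traces.

- The operator $\mu_t(x,\cdot)$ is nilpotent for all $t$, so $\dot\mu(x,\cdot)$ has trace zero.
- The commutator $[B,\operatorname{ad}x]$ has trace zero.
- The nilpotent operator $\operatorname{ad}(Bx)$ has trace zero.

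So $\alpha(x)$ has trace zero on $V_w$. It is a scalar there, and hence is zero there. It is also zero on $V^T$, because $\xi_k=0$ when $w_k=1$. Thus $\alpha=0$, which proves 1 and 2.

If $\ell$ is admissible for all $t$, then $\ell(\eta)=\ell(\dot\theta)=dh_{\ell\circ\dot v}$ by (8). Applying $P$ proves 3. ∎

## 4. Finiteness of eigenvalue groups

Call a sequence in an irreducible variety $Z$ *generic* if each proper closed subset contains only finitely many of its terms. Every sequence in $Y$ has a subsequence that is generic in some irreducible closed $Z\subset Y$: take $Z$ minimal among the closed sets containing infinitely many terms.

**Proposition 4.** *Let $z_j\in Y^\circ$ be a sequence generic in $Z$. Suppose that every $\chi_{z_j}(\gamma)$ has integral characteristic polynomial. Put*
$$\pi_Z=\{\gamma\in\pi:\chi_z(\gamma)\text{ is constant on }Z\},\qquad K=\{\xi\in\operatorname{Hom}(\pi,\mathbb C):\xi(\pi_Z)=0\}.$$
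*Then $p_z(K)=0$ for every $z\in Z\cap Y^\circ$.*

*Proof.* Let $Z'$ be the smooth locus of $Z\cap Y^\circ$. By Hironaka's theorem it has a smooth projective compactification whose boundary is a normal crossing divisor. After passing to a subsequence, the $z_j$ lie in $Z'$ and converge to a point $q$ of this compactification.

Choose local coordinates at $q$ in which the boundary is $t_1\cdots t_l=0$, with $l\ge0$. The function $w_a(\chi_z(\gamma))$ has no zeros or poles on $Z'$. So near $q$,
$$w_a(\chi_z(\gamma))=t_1^{m_{a1}(\gamma)}\cdots t_l^{m_{al}(\gamma)}\,u_{a,\gamma},$$
where $u_{a,\gamma}$ is a holomorphic unit and each $m_{ai}:\pi\to\mathbb Z$ is a homomorphism.

We claim that the common kernel of the $m_{ai}$ is $\pi_Z$. It clearly contains $\pi_Z$. Conversely, if $\gamma$ lies in this kernel, the diagonal matrices $\chi_{z_j}(\gamma)$ are bounded. They have integral characteristic polynomials, so they take finitely many values. One value occurs infinitely often, and genericity gives $\gamma\in\pi_Z$. This proves the claim. It follows that the $m_{ai}$ span $K$.

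For $z\in Z'$ near $q$, the homomorphisms
$$\gamma\longmapsto t_i\frac{\partial}{\partial t_i}\log w_a(\chi_z(\gamma))$$
belong to $K$ and tend to $m_{ai}$ as $z\to q$. They therefore span $K$ when $z$ is close enough to $q$. By Proposition 3(1), $p_z$ kills them.

So $p_z(K)=0$ on a nonempty open subset of $Z'$ in the classical topology. Since $p_z$ is regular and $Z$ is irreducible, the same holds on all of $Z\cap Y^\circ$. ∎

**Theorem 5.** *Only finitely many eigenvalue groups occur among the neat groups $\Gamma$ for which $M$ dominates $\Gamma\backslash U(\mathbb R)$.*

*Proof.* Suppose that such groups $\Gamma_j$ have pairwise distinct eigenvalue groups $E_j$. Use eigenbases to identify their complex Lie algebras with $V$. We obtain brackets $\mu_j$, and maps $\lambda_j:V\to E_j\otimes\mathbb C$ from (1).

The group $T$ of diagonal matrices of determinant $1$ preserving $\mu_j$ and $\lambda_j$ contains $E_j$. It depends only on which structure constants vanish and which basis vectors $\lambda_j$ kills. So we may assume that $T$ is independent of $j$.

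By (6), the dominating maps give points $z_j=(\mu_j,(v_j,\chi_j))\in Y^\circ$. We may assume that they are generic in some $Z$. The subgroup $E_0=\chi_j(\pi_Z)\subset E_j$ is then independent of $j$.

We claim that $E_0$ has finite index in $E_j$. Otherwise there is a nonzero homomorphism $\kappa:E_j\to\mathbb C$ that kills $E_0$. The functional $\ell=\kappa\circ\lambda_j$ is nonzero and admissible at $z_j$. By (1), $\ell\circ v_j=\kappa\circ\chi_j$, which lies in $K$. Now (8) and Proposition 4 give $\ell=p_{z_j}(\ell\circ v_j)=0$, a contradiction.

Let $\operatorname{Log}:(\mathbb C^*)^n\to\mathbb R^n$ take the logarithms of the absolute values. By the claim, $\operatorname{Log}E_j$ lies in the real span of $\operatorname{Log}E_0$. So each coset of $E_0$ in $E_j$ has a representative whose $\operatorname{Log}$ lies in a fixed bounded parallelepiped.

These representatives are bounded diagonal matrices with integral characteristic polynomials. They therefore lie in a finite set independent of $j$. So there are only finitely many possibilities for $E_j$, a contradiction. ∎

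## 5. Finiteness of brackets

Fix $\sigma$ as in the definition of a standard pair. Let $T$ be the Zariski closure of its image, and let
$$G=\{g\in GL_n: g\text{ commutes with }T,\ \lambda g=\lambda\}.$$
This $\mathbb Q$-group acts on brackets by $(g\mu)(x,y)=g\,\mu(g^{-1}x,g^{-1}y)$. An element of $G(\mathbb Z)$ induces an isomorphism $\Delta(\sigma,\mu)\cong\Delta(\sigma,g\mu)$.

**Theorem 6.** *Fix $M$ and $\sigma$.*

1. *The brackets $\mu$ for which $M$ dominates $X(\sigma,\mu)$ lie in finitely many $G(\mathbb R)$-orbits.*
2. *Those for which there is a map $M\to X(\sigma,\mu)$ of a given nonzero degree lie in finitely many $G(\mathbb Z)$-orbits.*

*Proof.* Use a fixed eigenbasis of $T$ to apply §3. A sequence of dominating maps $M\to X(\sigma,\mu_j)$ gives points $z_j\in Y^\circ$. Pass to a subsequence that is generic in some $Z$.

*Claim. The brackets of all points of $Z\cap Y^\circ$ lie in one $G(\mathbb C)$-orbit $O$.*

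The coordinates of $\lambda$ are admissible at each $z_j$, hence everywhere on $Z$. For $\gamma\in\pi_Z$, the matrix $\sigma(\lambda v_j(\gamma))=\chi_j(\gamma)$ is independent of $j$. Since $\sigma$ is injective, so is $\lambda v_j(\gamma)$. Thus $\lambda v_z(\gamma)$ is constant on $Z$.

Along any holomorphic disc in $Z\cap Y^\circ$, the coordinates of $\lambda\circ\dot v$ therefore belong to $K$. Propositions 3(3) and 4 give $\lambda B(t)=0$.

The solution of $\dot g=Bg$ with $g(0)=1$ thus lies in $G(\mathbb C)$. Both $\mu(t)$ and $g(t)\mu(0)$ solve the linear differential equation of Proposition 3(2), so they are equal. Finally, any two points of an irreducible variety are joined by a chain of holomorphic discs, as one sees on a resolution. This proves the claim.

Every sequence of brackets as in 1 thus has a subsequence in one complex orbit. So there are finitely many complex orbits, and (BS) gives 1.

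For 2, suppose that the $\mu_j$ are pairwise inequivalent under $G(\mathbb Z)$ and that the degree is constant. Each $X(\sigma,\mu_j)$ has volume $1$. By (6), $\operatorname{vol}$ is a nonzero constant on the $z_j$, and hence on $Z$. So $Z\subset Y^\circ$, and the claim gives a morphism $Z\to O$ defined on the whole affine variety $Z$.

In the standard basis the $z_j$ have integer coordinates. In particular, $Z$, $O$ and this morphism are defined over $\mathbb Q$.

Let $J\subset G$ be the stabilizer of $\mu_1$, so that $O=G/J$. Put $O'=G/J^\circ$. Choose $r\ge1$ such that the maps $Z\to O$ and $G\to O'\to O$ extend over $\mathbb Z[1/r]$ with the following properties:

- $O'\to O$ is finite, étale and surjective;
- $G\to O'$ is a torsor under a smooth affine group scheme with connected fibres.

Then $\mu_j\in O(\mathbb Z[1/r])$. This point lifts to $O'$ over a number field of bounded degree, unramified outside $r$. By Hermite's theorem there are finitely many such fields. So there is one Galois number field $k$ such that all $\mu_j$ lift to $O'(\mathcal O_k[1/r])$.

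Let $\mathcal O_{\mathfrak p}$ be the completion of $\mathcal O_k$ at a prime $\mathfrak p$. If $\mathfrak p\nmid r$, Lang's theorem and Hensel's lemma lift these points further to $G(\mathcal O_{\mathfrak p})$. Hence all $\mu_j$ are $G(\mathcal O_{\mathfrak p})$-equivalent.

If $\mathfrak p\mid r$, the $\mu_j$ lie in the image of the compact set $Z(\mathcal O_{\mathfrak p})$. The $G(\mathcal O_{\mathfrak p})$-orbits in $O(k_{\mathfrak p})$ are open, so this image meets finitely many of them.

After passing to a subsequence, the $\mu_j$ are therefore equivalent at every $\mathfrak p$. By (BS), a further subsequence lies in one $G(\mathcal O_k)$-orbit.

Let $J'$ be the stabilizer of a rational point of this orbit. The $G(\mathbb Z)$-orbits of its rational points inject into $H^1(\operatorname{Gal}(k/\mathbb Q),J'(\mathcal O_k))$, which is finite by (BS). This contradicts the choice of the $\mu_j$. ∎

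## 6. Proof of Theorem A

Let $f:M\to N$ have nonzero degree, and put $\Gamma=\pi_1N$. If $N'\to N$ is a cover of degree $i$, then $f$ lifts to a map $f':M'\to N'$, where $M'$ is a connected cover of $M$ of degree at most $i$. Moreover $0<|\deg f'|\le|\deg f|$. For each $i$ there are finitely many such $M'$.

Apply this first to the neat subgroup $\Gamma'$ of Lemma 1. By Theorem 5, $E(\Gamma')$ lies in a finite set determined by $M$. Then apply it to the subgroup of $\Gamma'$ given by Lemma 2. We obtain the following.

**(∗)** The group $\Gamma$ contains some $\Delta(\sigma,\mu)$ with bounded index, and some finite cover $M''$ of $M$ maps to $X(\sigma,\mu)$ with nonzero degree of absolute value at most $|\deg f|$. The index bound depends only on $M$, and the pair $(M'',\sigma)$ lies in a finite set determined by $M$.

### Part 1

The group $\Gamma'$ has a series of normal subgroups with free abelian factors, obtained from $\Gamma'\supset F\supset F\cap\mathfrak f^2\supset\cdots$. Its eigencharacters on these factors are the weights $w_1,\dots,w_n$ on $\mathfrak u$.

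For a free abelian group $A$, the homology $H_*(A;\mathbb C_\chi)$ vanishes unless $\chi|_A=1$. In that case it is $\Lambda^*A\otimes\mathbb C_\chi$.

If $\chi\in\mathcal R(N)$, then $H_*(\Gamma';\mathbb C_\chi)\neq0$ by transfer. Apply the Hochschild–Serre spectral sequence successively along the series. It shows that $\chi^{-1}|_{\Gamma'}$ is the product of a subfamily of $w_1,\dots,w_n$.

In particular $\mathcal R(N)$ is finite, and
$$\|y\|=\max_{\chi\in\mathcal R(N)}\big|\log|\chi(y)|\big|$$
extends to a seminorm on $H_N\otimes\mathbb R$. It vanishes on the image of $F$. Since there are finitely many possibilities for $E(\Gamma')$, it is uniformly bounded on lifts of suitable generators of $\Gamma'/F$.

These elements generate a finite-index subgroup of $H_N$. So among them are $b=\operatorname{rank}H_N\le n$ independent elements of bounded seminorm. The lattice $H_N$ has a basis consisting of linear combinations of these $b$ elements with coefficients in $[0,1]$. This basis has bounded seminorm, as required.

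### Part 2

If $N$ is of Sol type, then $\mu=0$ in (∗). There are finitely many groups $\Delta(\sigma,0)$, so (F) and (R) leave finitely many $N$.

Suppose instead that $U$ is nonabelian. We show that $N$ finitely covers infinitely many infra-solvmanifolds. All of them are then dominated by $M$.

Let $\mathfrak c\subset[\mathfrak u,\mathfrak u]\subset\mathfrak f$ be the last nonzero term of the lower central series. Then $A=\Gamma\cap\mathfrak c$ is a lattice in the vector group $\mathfrak c$, and it is normal in $\Gamma$. Put
$$\Gamma_k=(\tfrac1kA)\,\Gamma\subset H(\mathbb Q).$$
Here $k$ ranges over the positive odd integers coprime to the orders of the torsion elements of $\Gamma/A$. There are finitely many such orders, so there are infinitely many such $k$. The group $\Gamma_k$ contains $\Gamma$ with odd index $k^{\dim\mathfrak c}$.

*The group $\Gamma_k$ is torsion-free.* Suppose that $x\gamma$ has prime order $p$, with $x\in\frac1kA$ and $\gamma\in\Gamma$. Then $\gamma$ has order $p$ modulo $A$, so $p\nmid k$. Let $\nu=1+\gamma+\dots+\gamma^{p-1}$ act on $\mathfrak c$.

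The element $a=\gamma^p\in A$ satisfies $ka=-\nu(kx)$ and $pa=\nu(a)$. Hence $a=-\nu(a')$ for some $a'\in A$. Then $a'\gamma\in\Gamma$ has order $p$, which is impossible.

By (R), $N$ covers an infra-solvmanifold $N_k$ with fundamental group $\Gamma_k$. The degree is odd, so $N_k$ is orientable.

*The groups $\Gamma_k$ are pairwise non-isomorphic.* An isomorphism $\Gamma_k\to\Gamma_l$ extends to an automorphism $\varphi$ of their common hull $H$. It preserves their common image in $H/\mathfrak c$. Hence it preserves a lattice in $\mathfrak f/\mathfrak c$, spanned by the image of $\Gamma\cap U$. It also preserves a lattice in $\mathfrak u/\mathfrak f$, namely the projection of $\Gamma\cap H^\circ$ to the unipotent factor of the abelian group $H^\circ/\mathfrak f$.

So the eigenvalues of $\varphi$ on $\mathfrak u/\mathfrak c$ are algebraic units. Its eigenvalues on $\mathfrak c$ are products of eigenvalues on $\mathfrak u/[\mathfrak u,\mathfrak u]$, so they too are units. But $\varphi(\frac1kA)=\frac1lA$, so $\det(\varphi|_{\mathfrak c})=\pm(k/l)^{\dim\mathfrak c}$. Therefore $k=l$.

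### Part 3

Fix $\sigma$. The abelian Lie group $T(\mathbb R)$ has finitely many components. So for some $e\ge1$, the restriction of $\sigma$ to $e\mathbb Z^m$ extends to a continuous homomorphism $\tilde\sigma:\mathbb R^m\to T(\mathbb R)$. Then
$$\mathcal G_\mu=\{(x,\tilde\sigma(\lambda x)):x\in\mathbb R^n\}\subset U_\mu(\mathbb R)\rtimes T(\mathbb R)$$
is a simply connected solvable Lie group. It contains as a cocompact lattice the subgroup of $\Delta(\sigma,\mu)$ defined by $\lambda x\in e\mathbb Z^m$, which has index $e^m$.

Each $g\in G(\mathbb R)$ induces an isomorphism $\mathcal G_\mu\cong\mathcal G_{g\mu}$. Part 3 now follows from (∗), Theorem 6(1) and (R).

### Part 4

If $\deg f$ is fixed, the degree in (∗) takes finitely many values. By Theorem 6(2), there are finitely many isomorphism types of $\Delta(\sigma,\mu)$. By (F) there are finitely many $\Gamma$, and by (R) finitely many $N$. ∎

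## 7. Proof of Theorem B

Let $\mathfrak h$ be the rational Heisenberg algebra, with basis $\mathsf X,\mathsf Y,\mathsf Z$ and $[\mathsf X,\mathsf Y]=\mathsf Z$. Regard $\mathfrak g=\mathfrak h\otimes\mathbb Q[s]$ as a Lie algebra over $\mathbb Q$. Associate 6-chains to polynomials by the linear rule
$$x_1^ay_1^bz_1^cx_2^{a'}y_2^{b'}z_2^{c'}\longmapsto \mathsf Xs^a\wedge\mathsf Ys^b\wedge\mathsf Zs^c\wedge\mathsf Xs^{a'}\wedge\mathsf Ys^{b'}\wedge\mathsf Zs^{c'}.$$
Let $\zeta\in\Lambda^6\mathfrak g$ be the chain associated to
$$Q=(x_1+z_1)(x_1-y_2)(y_1-x_2)(x_1-z_2)(y_1-z_2)(z_1-x_2)(z_1-y_2)(z_1-z_2)^2.$$

*The chain $\zeta$ is a cycle.* Its boundary has one term for each pair $(x_i,y_j)$. Up to sign, that term is obtained by substituting $x_i=y_j=w$, where $w$ records the exponent of a new factor $\mathsf Z$. If $i\neq j$, the substitution kills $Q$. If $i=j$, the result is symmetric in $w$ and $z_i$, so it gives zero in the exterior algebra.

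*Its image over every quadratic field is nonzero.* Let $k=\mathbb Q(\sqrt D)$, and map $\mathfrak g\to\mathfrak h\otimes k$ by $s\mapsto\sqrt D$. After complexifying the target, this is the evaluation map to $\mathfrak h_{\mathbb C}\oplus\mathfrak h_{\mathbb C}$ at $a=\sqrt D$ and $b=-\sqrt D$.

The coefficient of the image of $\zeta$ in the top exterior power is a signed sum of values of $Q$. The sum runs over the assignments with
$$\{x_1,x_2\}=\{y_1,y_2\}=\{z_1,z_2\}=\{a,b\}.$$
A term vanishes unless $x_1=y_1=z_1$. The two remaining terms have opposite signs, and their sum is
$$2a(a-b)^8-2b(a-b)^8=2(a-b)^9\neq0.$$

The cycle $\zeta$ lies in $\Lambda^6\mathfrak g'$ for some finitely generated, hence finite-dimensional, subalgebra $\mathfrak g'\subset\mathfrak g$. Let $\Pi$ be a lattice in the corresponding rational nilpotent group. Nomizu's theorem [No] gives a natural isomorphism $H_6(\Pi;\mathbb Q)\cong H_6(\mathfrak g')$. By Thom's theorem [T], a nonzero multiple of $[\zeta]$ is represented by a map $M\to K(\Pi,1)$ from a closed oriented 6-manifold. Taking connected sums, we may assume that $M$ is connected.

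For each $k$, the image of $\Pi$ in the group of $\mathfrak h\otimes k$ is finitely generated, so it lies in a lattice $\Gamma(k)$. By the calculation above, the resulting map from $M$ to the nilmanifold of $\Gamma(k)$ has nonzero degree.

Commensurable lattices have isomorphic rational Lie algebras, and $\mathfrak h\otimes k$ determines $k$. Indeed, consider the complex functionals $\ell$ on its derived algebra for which $\ell([\cdot,\cdot])$ has rank at most two. They form two lines, spanned by the two embeddings of $k$, and each line has field of definition $k$. So distinct quadratic fields give non-commensurable nilmanifolds. ∎
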